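\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[mathscr]{euscript}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\def\PP{{\mathscr{P}}}
\def\B{{\mathscr{B}}}
\def\C{{\mathscr{C}}}

\begin{document}

\title{The parameters of block-transitive, chain-imprimitive $2$-designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amarra, Devillers and Praeger showed that a block-transitive group of a $2$-design can preserve an arbitrarily long chain of point-partitions, and found a divisibility condition relating the class sizes to the block size. We determine exactly which class sizes and block sizes occur. The divisibility condition is sufficient whenever the coarsest nontrivial partition has at least five classes. If it has two, three or four classes, then there are further conditions of Bruck--Ryser--Chowla type, and these are the only other obstructions. The result holds for chains of every length, with no lower bound on the class sizes and no exceptional parameter sets.
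\end{abstract}

\maketitle

\section{Introduction}

A $2$-$(v,k,\lambda)$ \emph{design} $(\PP,\B)$ consists of a set $\PP$ of $v$ points and a set $\B$ of $k$-subsets of $\PP$, called blocks, such that any two points lie in exactly $\lambda>0$ blocks. A group of automorphisms is \emph{block-transitive} if it has a single orbit on $\B$. Such a group is transitive on $\PP$, but it need not be primitive. Delandtsheer and Doyen \cite{DD} bounded $v$ in terms of $k$ in the imprimitive case, and Cameron and Praeger \cite{CP} described the designs admitting the full stabiliser of a partition.

Amarra, Devillers and Praeger \cite{ADP1} extended this theory to a chain
\[
 \C_0\prec\C_1\prec\cdots\prec\C_s
\]
of partitions of $\PP$, where $\C_0$ consists of the singletons, $\C_s=\{\PP\}$, and each class of $\C_i$ is a union of $e_i\ge2$ classes of $\C_{i-1}$. We say that a $2$-design is \emph{of type $(e_1,\dots,e_s)$} if some block-transitive group of automorphisms preserves every partition in such a chain. They constructed infinitely many such designs for each $s$ \cite[Theorem 1.2]{ADP1}. They also characterised the blocks by $s$ quadratic equations in the `array' of intersection sizes of a block with the classes, and deduced a divisibility condition \cite[Theorems 1.3 and 1.5]{ADP1}. This leaves open the question of when the equations have a solution. Our purpose is to answer it for all types and all block sizes.

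\subsection{Statements of the main results}

Throughout we write
\[
 v=e_1\cdots e_s,\qquad d=\gcd(e_1-1,\dots,e_s-1),\qquad
 \mu=\frac{k(k-1)}{v-1},\qquad n=k-\mu=\frac{k(v-k)}{v-1}.
\]
An integer is \emph{Loeschian} if it equals $p^2-pq+q^2$ for some integers $p,q$. The block sizes $v-1$ and $v$ occur trivially for every type, so we leave them out.

\begin{theorem}\label{main}
Let $s\ge2$, let $e_1,\dots,e_s\ge2$, and let $2\le k\le v-2$. There is a $2$-$(v,k,\lambda)$ design of type $(e_1,\dots,e_s)$, for some $\lambda$, if and only if all of the following hold.
\begin{enumerate}[\rm(i)]
\item $v-1$ divides $d\binom k2$.
\item If $e_s=2$, then $n$ is a square.
\item If $e_s=3$, then $n$ is Loeschian; if also $e_{s-1}=2$, then $n$ is a sum of three squares.
\item If $e_s=4$, then $3n$ is a sum of three squares.
\end{enumerate}
The block-transitive group may be taken to be $S_{e_1}\wr\dots\wr S_{e_s}$.
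\end{theorem}

\begin{remark}
None of the four requirements in (ii)--(iv) is redundant. Each of the parameter sets
\[
(e_1,\dots,e_s;k)=(11,2;7),\quad(37,3;11),\quad(556,2,3;116),\quad(58,4;22),
\]
for which $n=5,10,112,20$ respectively, satisfies (i) and fails exactly one of them.
\end{remark}

\begin{corollary}\label{types}
Suppose that $e_s\ge5$. There is a $2$-design of type $(e_1,\dots,e_s)$ with $2\le k\le v-2$ if and only if $d\ge3$ or $v-1$ is not a prime power.
\end{corollary}

A chain is \emph{uniform} if all the $e_i$ are equal. Question 3 of \cite{ADP1} asks for designs with uniform chains of length $s\ge5$. Classical difference sets in abelian $2$-groups supply some. Theorem~\ref{main} determines all the possible parameters, and in most cases the answer takes a simple form.

\begin{corollary}\label{uniform}
Let $s\ge2$, $v=e^s$ and $2\le k\le v-2$.
\begin{enumerate}[\rm(a)]
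\item For $e\ge5$, a $2$-design of type $(e,\dots,e)$ with block size $k$ exists if and only if $1+e+\dots+e^{s-1}$ divides $\binom k2$. Such a $k$ exists for every $e\ge5$ and every $s$.
\item For $e=2$, such a design exists if and only if $s$ is even, $s\ge4$, and $k=2^{s-1}\pm2^{s/2-1}$.
\end{enumerate}
\end{corollary}

Our method gives no useful control of $\lambda$, and we do not treat $3$-designs.

\begin{question}
For parameters satisfying Theorem~\ref{main}, how small can $\lambda$ be?
\end{question}

\subsection{Commentary on earlier work and on the proof}

The closest result to Theorem~\ref{main} is \cite[Theorem 1.2]{ADP2}, which determines the parameters of \emph{flag-transitive} designs of a given type. There a block meets each class of $\C_i$ in either no points or a fixed number of points, so the parameters dictate the array. In the block-transitive case the array has to be found. The array criterion of \cite{ADP1} was generalised to posets of partitions in \cite{ADP3}, where existence is again shown through explicit families.

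The equations \eqref{layer} below are those satisfied by the intersection numbers of a $(v,k,\mu)$ difference set with the cosets of a subgroup (see \cite{ADJP,Bruck}), although for us $\mu$ need not be an integer. The necessity of (ii)--(iv) comes from the kind of calculation familiar in that setting and from \cite{CR}. The substance of Theorem~\ref{main} is sufficiency. We use three classical theorems on non-negative integers.
\begin{itemize}
\item Each is a sum of four squares (Lagrange).
\item The sums of three squares are those not of the form $4^\alpha(8\beta+7)$ (Gauss and Legendre).
\item Each has the form $x^2+y^2+3z^2+3w^2$ (Liouville; see \cite{Dickson,Ram}), and so is a sum of two Loeschian numbers.
\end{itemize}
Lemma~\ref{norms}(c) is the argument of Cauchy's lemma on polygonal numbers \cite{Nath}, and the arithmetic in Corollary~\ref{uniform}(b) is due to Mann \cite{Mann}.

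We construct the array one partition at a time, from coarse to fine. When $e_i\le4$ a careless earlier choice can make it impossible to continue, either because a few classes hold too many points or because of a parity obstruction. Section~\ref{s:layers} introduces two properties that exclude these difficulties, and Section~\ref{s:split} studies how classes can be subdivided. Section~\ref{s:proof} shows that both properties can always be maintained. Section~\ref{s:uniform} treats uniform chains.

\section{Arrays and their layers}\label{s:layers}

Condition (i) is necessary by \cite[Theorems 1.3 and 1.5]{ADP1}, and we assume it from now on. Put $c_i=e_1\cdots e_i$. Since $d$ divides $c_i-1$, each $\mu(c_i-1)$ is an even integer. If some $e_i=3$, then $\mu$ is an integer. If some $e_i=2$, then $d=1$, $\mu$ is even and $n\le k-2$. Note also that $k^2=n+\mu v$.

\subsection{Layers and splits}

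A \emph{layer at level $i$} is a family $(x_C)_{C\in\C_i}$ of integers in $[0,c_i]$ such that
\begin{equation}\label{layer}
 \sum_C x_C=k,\qquad \sum_C x_C^2=n+\mu c_i .
\end{equation}
The only layer at level $s$ is $(k)$. Let $H=S_{e_1}\wr\dots\wr S_{e_s}$ be the stabiliser of the chain, and let $B$ be a $k$-subset of $\PP$. On adding its first $i$ equations, \cite[Theorem 1.3]{ADP1} takes the following form: \emph{$(\PP,B^H)$ is a $2$-design if and only if $(|B\cap C|)_{C\in\C_i}$ is a layer for every $i$.} By \cite[Theorem 1.5]{ADP1}, the blocks of every design of the given type have this property.

When a level $i$ is fixed we write
\[
 e=e_i,\qquad c=c_i,\qquad c'=c/e,\qquad D=v/c,\qquad a=k/D,
\]
and we often drop the subscript $C$. If $m$ real numbers have sum $0$ and sum of squares $S$, then each has square at most $(1-1/m)S$. Hence \eqref{layer} gives
\begin{equation}\label{var}
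 V:=\sum(x-a)^2=\Big(1-\frac1D\Big)n,\qquad |x-a|\le\Big(1-\frac1D\Big)\sqrt n,\qquad \sum x(c-x)=n(c-1).
\end{equation}
In particular $V<k$, and $V<a(D-1)$ if $D\ge2$.

A \emph{split} of an integer $x$ is an $e$-tuple of integers $(y_j)$ with sum $x$. It is \emph{balanced} if its parts differ by at most $1$. Its \emph{excess} is the integer $g\ge0$ such that $\sum y_j^2$ exceeds the value for a balanced split by $2g$. Its \emph{norm} is $N=(e\sum y_j^2-x^2)/(e-1)$. As in \eqref{var},
\begin{equation}\label{dev}
 |y_j-x/e|\le(1-1/e)\sqrt N .
\end{equation}
Choose a split of each entry of a layer. The parts satisfy \eqref{layer} at level $i-1$ exactly when the norms add up to $n$. If moreover all parts lie in $[0,c']$, they form a layer, which we call a \emph{refinement}. The condition on norms says that the excesses add up to $T$, where
\begin{equation}\label{T}
 2T=\Big(1-\frac1e\Big)n-\sum_C\frac{r_C(e-r_C)}e
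\end{equation}
and $r_C$ is the remainder of $x_C$ modulo $e$. If $o$ denotes the number of entries not divisible by $e$, then
\[
 4T=n-o\quad\text{for }e=2,\qquad 3T=n-o\quad\text{for }e=3.
\]
The number $T$ is an integer, because $n+\mu c'=k+\mu(c'-1)\equiv k\pmod2$.

Suppose that $i\ge2$, and split each $x_C$ according to a uniformly random $x_C$-subset of $C$. The expected value of $\sum y(y-1)$ over all parts is $\frac{c'-1}{c-1}\sum x(x-1)=\mu(c'-1)$, so $T$ is the expected total excess. Thus $T\ge1$ if some entry lies in $[2,c-2]$, and $T=0$ otherwise.

\begin{lemma}\label{norms}
Let $x$ be an integer, with remainder $r$ modulo $e$.
\begin{enumerate}[\rm(a)]
\item For $e=2$, the norms of the splits of $x$ are the squares with the same parity as $x$.
\item For $e=3$, they are the Loeschian numbers congruent to $x^2$ modulo $3$.
\item For $e=4$, we have $3N=8g+r(4-r)$, and a split of excess $g$ exists if and only if this number is a sum of three squares.
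\end{enumerate}
\end{lemma}

\begin{proof}
(a) Here $N=(y_1-y_2)^2$.

(b) Here $N=p^2-pq+q^2\equiv(p+q)^2\pmod 3$, where $p=y_1-y_3$ and $q=y_2-y_3$. Conversely, given $p,q$ with $(p+q)^2\equiv x^2$, change both signs if necessary so that $p+q\equiv x$, and put $y_3=(x-p-q)/3$.

(c) Put $S=\sum y_j^2$. Then $3N=4S-x^2=A_2^2+A_3^2+A_4^2$, where $A_j=2(y_1+y_j)-x$. Conversely, suppose that $S\equiv x\pmod 2$ and that $4S-x^2$ has such a representation. If $x$ is odd, then all $A_j$ are odd, and after a change of sign $4$ divides $x+A_2+A_3+A_4$. If $x$ is even, then all $A_j$ are even, and the same divisibility holds because $S$ is even. Now put $y_1=(x+A_2+A_3+A_4)/4$ and $y_j=(x+A_j)/2-y_1$.
\end{proof}

In a design, $n$ is the norm of a split of $k$ into $e_s$ parts. If $(e_{s-1},e_s)=(2,3)$, it is also the sum of the norms of three splits into two parts. So Lemma~\ref{norms} shows that \emph{conditions {\rm(ii)--(iv)} are necessary.}

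For sufficiency we make two reductions. First, replacing $k$ by $v-k$ fixes $n$ and adds $v-2k$ to $\mu$. As $vd$ is even, this preserves (i)--(iv), so by taking complements we may assume that $k\le v/2$. Second, $\{(j,0),(0,j),(j,j):j\ne0\}$ is a well-known $(36,15,6)$ difference set in $\mathbb Z_6^2$. This group has subgroup chains with any sequence of indices whose product is $36$, so the design of translates is of every type with $v=36$. Until the end of the proof of Theorem~\ref{main} we therefore assume that
\[
 k\le v/2\qquad\text{and}\qquad (v,k)\ne(36,15).
\]
In particular $2a\le c$ and $\mu<n$.

\subsection{Tame layers}

\begin{definition}
A layer is \emph{small} if $\min(x,c-x)\le7$ for every entry $x$. It is \emph{large} if it is not small, $a\ge2$, and every entry is at most $2a+4$. It is \emph{tame} if it is small or large.
\end{definition}

A layer whose entries are all at most $\max(7,2a+4)$ is tame. Given a tame layer at a level $i\ge2$, put
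\[
 L=\begin{cases}c'&\text{if it is small,}\\ \min\big(c',\max(7,\lfloor2a/e\rfloor+4)\big)&\text{if it is large,}\end{cases}
 \qquad\quad \Lambda=eL .
\]
Call a split \emph{admissible} if its parts lie in $[0,L]$. A refinement made of admissible splits is again tame. We say that a set of classes \emph{realises} an integer if their entries have admissible splits whose excesses add up to that integer.

The \emph{weight} of $C$ is $w_C=\min(x_C,\Lambda-x_C)$. The reflection $y\mapsto L-y$ maps admissible splits of $x$ to admissible splits of $\Lambda-x$, and preserves norm and excess. So to realise an integer we may split the weights instead of the entries. A class is \emph{active} if its weight is at least $2$. Let $t$ be the number of active classes, and let $W=\sum w_C$.

\begin{lemma}\label{weights}
For a tame layer the following hold.
\begin{enumerate}[\rm(a)]
\item If $\Lambda=c$, then $n\le W$, strictly if $t\ge1$. If $\Lambda<c$, then $\Lambda\ge7e$, $\Lambda>2a+3e$ and $k-W<k/(\Lambda-2a)$.
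\item We have $0\le w\le\Lambda/2$ and $|w-a|\le|x-a|$ for each class.
\item If $0\le w\le eL/2$, then every split of $w$ with $(e-1)^2N<(w+e)^2$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion of (a) follows from the last identity in \eqref{var}, and the bounds on $\Lambda$ from its definition. For the bound on $k-W$, sum the inequalities
\[
x-w=\max(0,2x-\Lambda)\le (x-a)^2/(\Lambda-2a).
\]
Part (b) holds because $x\le\Lambda$ and $2a\le\Lambda$. In (c), inequality \eqref{dev} gives $-1<y_j<2w/e+1\le L+1$.
\end{proof}

\begin{lemma}\label{active}
Consider a large layer with $D\ge2$.
\begin{enumerate}[\rm(a)]
\item We have $D-t<a(D-1)/(a-1)^2$. If $a\le4$, then $t>k/6$.
\item If $D\le5$, then $t=D$ and $a>4$.
\item If $D\ge6$, then $k\ge24$ and $t\ge4$. If $D\ge7$, then $t\ge5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Some entry is at least $8$, and $\Lambda\ge\max(14,2a)$.

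(a) An inactive class has $|x-a|\ge a-1$, which gives the first bound. If $a\le4$, then all entries are at most $12$, so a class is active exactly when $x\ge2$. By the Cauchy--Schwarz inequality,
\[
D^2(a-1)^2\le t\sum(x-1)^2<tD(a^2-a+1).
\]
Since $6(a-1)^2-a(a^2-a+1)=(a-2)(5a-a^2-3)\ge0$ on $[2,4]$, we get $t>aD/6$.

(b) Here $V<4a$. An entry of at least $8$ therefore forces $a>4$. If $a>6$, then $t=D$ by (a). If $a\le6$, then $V<24$. An entry of at least $13$ would give $V\ge49$, and an entry of at most $1$ would give $V\ge(a-1)^2+(8-a)^2\ge49/2$. So again $t=D$.

(c) By \eqref{var}, $8\le\sqrt k+(k-\sqrt k)/6$, so $k\ge24$. By (a), $t>4$ if $a\le4$, and $t>(5D+4)/9$ if $a\ge4$.
\end{proof}

\subsection{Blocked layers}

When $e=2$, every split of an odd number has even excess. This motivates the next definition.

\begin{definition}
A layer at a level $i\ge2$ is \emph{blocked} if $e=2$, $D\ge4$, $T$ is odd, and every even entry is $0$ or $c$.
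\end{definition}

\begin{lemma}\label{blocked}
A blocked layer has the following properties.
\begin{enumerate}[\rm(a)]
\item $c\equiv2\pmod4$ and $\sum\lfloor\min(x,c-x)/2\rfloor\ge3$.
\item $D\notin\{4,6,12\}$. If $D=9$ then $k\ge54$, and if $D=10$ then $k\ge43$.
\item If $D=8$, then all entries are odd, $n\equiv4\pmod{32}$ and $n\ge36$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{var}, $4\le4T=n-o<2\sum\lfloor\min(x,c-x)/2\rfloor$. Let $f$ entries be equal to $c$, and put $z=D-o$. We have $o\ge1$ and $n\equiv o+4\pmod 8$, so \eqref{layer} gives $fc^2\equiv4+\mu c\pmod8$. As $\mu$ is even, $c\equiv2\pmod4$, and hence $c\ge6$. This proves (a), and also shows that $\mu\equiv2\pmod4$ if $z=0$.

Now $k^2\equiv n+2\mu D\pmod8$. If $k$ is even, then $4\mid n$, so $k\equiv\mu\pmod4$ and $k^2\equiv2\mu\pmod 8$. Hence, modulo $8$,
\[
 o\equiv5+2\mu D\quad(k\text{ odd}),\qquad o\equiv4+2\mu(D-1)\quad(k\text{ even}).
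\]
It follows that $o\equiv0,4,5$ if $D$ is even, and $o\equiv1,4,5$ if $D$ is odd. Also, if $z=0$ and $D$ is even, then $8\mid D$. This excludes $D=4$.

By \eqref{var} we have $za^2\le V$, so $zk^2\le D(D-1)(k-2)$; and if $z\ge1$, then $k\le(D-1)\sqrt{k-2}$. For $D=10$ we have $z\ge2$, which gives $k\le42$. \emph{Thus a blocked layer with $D=10$ would have $k\le 42$}, and the table below shows that there is none; in particular the assertion about $D=10$ holds. For each remaining case with $z>0$, the table lists the numbers $v-1=cD-1$, with $c=6,10,14,\dots$, that are at most $\binom k2$.
\[
\begin{array}{c|c|c|l}
D&z\ge&k\le&v-1\\\hline
6&1&22&35,59,83,107,131,155,179,203,227\\
8&3&16&47,79,111\\
9&4&15&53,89\\
10&2&42&59,99,139,179,219,259,299,339,379,419,459,\\
&&&499,539,579,619,659,699,739,779,819,859\\
12&4&30&71,119,167,215,263,311,359,407
\end{array}
\]
By (i), $v-1$ divides $\binom k2$, so it has no prime factor greater than $k$. This leaves
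\[
v-1=35,\ 119,\ 99,\ 259,\ 299,\ 459,\ 539,\ 779,\ 819 .
\]
The least $k\ge2$ for which these divide $k(k-1)$ are $15$, $35$, $45$, $112$, $92$, $136$, $99$, $247$, $91$ respectively. So only the excluded pair $(v,k)=(36,15)$ survives. In particular, \emph{no blocked layer has $D=10$}.

It remains to consider $z=0$ and $D\in\{8,9\}$. Here $\mu\equiv2\pmod 4$, and we use the identity $v=2n+\mu+n(n-1)/\mu$. If $D=8$, then $k\equiv2\pmod4$, so $n=k^2-\mu v\equiv4\pmod{32}$. The value $n=4$ would give $\mu=2$ and $v=16<6D$. If $D=9$, then $n\equiv5\pmod 8$ and $n$ is a square modulo $9$. So $k\le53$ would force $n\in\{13,37,45\}$, and then $\mu\in\{2,6\}$. These give $v=106,58,742,302,1082,426$, none of which is divisible by $9$.
\end{proof}

We record what the proof gives in the form that we shall use:
\begin{equation}\label{unblocked}
\text{a layer is not blocked if $D\in\{4,6,10,12\}$, or if $D=9$ and $k\le53$.}
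\end{equation}

Call level $i$ \emph{critical} if $i\ge3$, $e_{i-1}=2$ and $c'\equiv2\pmod4$; then $c'\ge6$. Call a split of an entry \emph{marked} if it has an even part strictly between $0$ and $c'$. A refinement can be blocked only if the level is critical and no split is marked. At a critical level with $L=c'$, the reflection $y\mapsto L-y$ preserves marked splits.

\begin{lemma}\label{mark}
In a tame layer at a critical level with $e\le3$, every active class has an admissible marked split of excess $0$ or $1$. If $e=2$ and the entry is odd, the excess can be taken to be $0$.
\end{lemma}

\begin{proof}
If $L=c'$, we may assume by reflection that $x\le c/2$. If $L<c'$, then $x\le2a+4$. In both cases $\lceil x/e\rceil+1\le\min(L,c'-1)$. If the balanced split has no positive even part, then it has two equal odd parts $y,y$, which we replace by $y+1,y-1$. This cannot happen if $e=2$ and $x$ is odd.
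\end{proof}

\section{Splitting the classes}\label{s:split}

We use the following \emph{gap principle} repeatedly. Suppose that some classes realise $0,1,\dots,K$, and that a further class realises $0=g_0<\dots<g_m$, with consecutive differences at most $K+1$. Then together they realise $0,1,\dots,K+g_m$.

\subsection{Four or more parts}

\begin{lemma}\label{load}
For a tame layer with $e\ge4$ we have $T\le\sum\lfloor w/2\rfloor$.
\end{lemma}

\begin{proof}
Suppose that $n\le W$. Since $w/e+r(e-r)/e\ge1$ whenever $w\ge1$, equation \eqref{T} gives $2T\le\sum_{w\ge1}(w-1)$, as required.

Otherwise $\Lambda<c$ and $W<k$, so some entry exceeds $\Lambda/2\ge7e/2$. Then $2a+4\ge(7e+1)/2$, and so $a':=a/e\ge21/16$. We claim that $(a'-1)(L-2a')\ge a'$. For $21/16\le a'\le2$ this follows from $L\ge7$ and $2a'^2-8a'+7\le0$. For $a'\ge2$ it follows from $L-2a'>3$. By Lemma~\ref{weights}(a),
\[
k-W<Da'/(L-2a')\le k/e-D.
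\]
Hence $2T<k-k/e<W-D\le2\sum\lfloor w/2\rfloor$.
\end{proof}

\begin{lemma}\label{five}
Let $e\ge5$, $L\ge2$, $0\le w\le eL/2$ and $0\le g\le w/2$ be integers. Then $w$ has a split of excess $g$ with parts in $[0,L]$. If $g\ge1$ and $L\ge6$, it can be chosen to have an even part strictly between $0$ and $L$.
\end{lemma}

\begin{proof}
The case $g=0$ is trivial. If $w\le e$, take $g$ twos, $w-2g$ ones, and zeros. So let $g\ge1$ and $w=qe+r>e$, with $0\le r<e$.

\emph{Existence for $e=5,6$.} Let $\sigma$ be odd, with $5\le\sigma\le2L$. By Lemmas~\ref{norms}(c) and \ref{weights}(c), $\sigma$ has a split into four parts in $[0,L]$ of any excess $h\ge 0$ with $3(8h+3)<(\sigma+4)^2$. This includes all $h\le\sigma-3$. For $\sigma=5$ we also have $(3,2,0,0)$, of excess $3$. So every excess up to $\max(3,\sigma-3)$ occurs.

Take $\sigma=4q-1$, $4q+1$ or $4q+3$ according as $r=0$, $0<r\le e/2$ or $r>e/2$. Then $5\le\sigma\le2L$. Give total $\sigma$ to the first four parts. For $e=5$ the last part is $w-\sigma$. For $e=6$ the last two parts form a balanced pair with this sum, or are obtained from that pair by moving one unit so as to widen it. The move adds $1$ to the excess if $r$ is odd, and $2$ if $r$ is even. All these parts lie in $[0,L]$. The least excess obtained is $1$ if $r=0$, and $0$ otherwise. With $K=\max(3,4q-2)$, we obtain every excess from there up to the following value.
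\[
\begin{array}{c|cccccc}
r&0&1&2&3&4&5\\\hline
e=5&4q-3&K&K&4q&4q&\\
e=6&4q-1&K+1&K+2&K+1&4q+2&4q+1
\end{array}
\]
Each value is at least $\lfloor w/2\rfloor$, since $q\ge2$ when $r=0$.

\emph{The even part for $e=5,6$.} Let $L\ge6$. The replacements
\[
(3,1,1,1)\to(2,2,2,0),\qquad (3,3,0)\to(4,1,1),
\]
\[
(5,5,5,0)\to(7,4,3,1),\qquad (8,3,3,3)\to(7,5,4,1)
\]
preserve the sum and the sum of squares.

If $q=1$, then $\sum(y_j-1)(y_j-2)=2g\le11$, so all parts are at most $4$. If no part is $2$ or $4$, then, as $e<w<2e$, the split contains $(3,1,1,1)$ or $(3,3,0)$, which we replace.

Let $q\ge2$ and $e=6$; then $q+2<L$. If $r$ is even, both choices for the last pair contain a suitable part. If $r$ is odd, the balanced pair is $(y,y)$, and we widen it exactly when $y$ is odd. This still reaches $\lfloor w/2\rfloor$, because the extra $1$ in the table is needed only for $(q,r)=(2,3)$, where $y=3$.

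Let $q\ge2$ and $e=5$. If $w$ is odd, the last part is suitable. If $w$ is even, the last part is odd and there are one or three even parts. Suppose that each of these is $0$ or $L$, and so differs from $w/5$ by at least $w/5$. We have
\[
\textstyle\sum(y_j-w/5)^2\le w+6/5 .
\]
As $w\ge10$, this allows only one such part, and forces $w\le20$. For $w=10,12,\dots,20$, the splits that satisfy this inequality and have four odd parts and one part in $\{0,L\}$ are
\[
(3,3,3,1,0),\ (3,3,3,3,0),\ (5,3,3,3,0),\ (5,5,3,3,0),\ (5,5,5,3,0),\ (5,5,5,5,0),\ (8,3,3,3,3).
\]
One of the replacements applies to each. In the last three cases $L\ge2w/5>7$, so the new parts lie in $[0,L]$.

\emph{Induction for $e\ge7$.} Set aside two parts, with sum $2q$ if $r=0$ and $2q+1$ otherwise. The remaining total $w'$ satisfies $5q\le w'\le(e-2)L/2$. Balanced splits of the two portions form a balanced split of $w$, so their excesses add. The pair offers the excesses $j^2$, or respectively $j(j+1)$, for $0\le j\le q$. Their gaps are at most $2q\le\lfloor w'/2\rfloor$, and the largest is at least $\lfloor w/2\rfloor-\lfloor w'/2\rfloor$. Hence $g$ is one of them plus some $g'$ with $1\le g'\le w'/2$. Now apply the case $e-2$ to $w'$ and $g'$.
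\end{proof}

\subsection{Two or three parts}

For $e=2$, a class of weight $w$ realises $j^2$ if $w$ is even, and $j(j+1)$ if $w$ is odd, for $0\le j\le w/2$. A set of classes and an integer $T'$ satisfy the \emph{parity condition} if $T'$ is even or the set contains an active class of even weight.

\begin{lemma}\label{short}
Let $e=2$. Take $m$ active classes, and designate as \emph{long} $u$ of them that have weight at least $4$. Let $T'\ge0$ satisfy the parity condition. Suppose that either $T'\le m$, or else
\[
T'\le\min(m+3u,\,4m-6)
\]
and, if $(m,T')=(3,5)$, no long class has odd weight. Then these classes realise $T'$, using $j\le2$ for long classes and $j\le1$ for the others.
\end{lemma}

\begin{proof}
We use induction on $m$. If $m_1$ of the weights are odd, then $j\le1$ suffices when $T'\le m+m_1$. So let $T'>m+m_1$. Then $m\ge3$, $u\ge1$ and $T'\ge4$.

If some long class is odd, then $T'\ge6$. Give it excess $6$, and apply induction to the others; note that $T'-6\le4(m-1)-8$, so the pair $(3,5)$ does not arise. Otherwise give excess $4$ to a long even class, and apply induction again. The parity condition could be lost only if this was the sole even class. But then $u=1$ and $2m\le T'\le m+3$, so $T'=6$ is even.
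\end{proof}

\begin{lemma}\label{long}
Let $(e,b)=(2,4)$ or $(3,2)$. Take $m\ge b$ classes, with weights $w_1\ge\dots\ge w_m$. Let $0\le T'\le T$, and assume the parity condition if $e=2$. These classes realise $T'$ if
\begin{equation}\label{crit}
(e-1)^2n<(w_b+e)^2+\sum_{j>b}w_j^2 ,
\end{equation}
and in particular if
\begin{equation}\label{crit2}
\big((e-1)\sqrt n+\sqrt V\big)^2<(a+e)^2+(m-b)a^2 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{weights}(b) and the triangle inequality, \eqref{crit2} implies \eqref{crit}. The total norm corresponding to $T'$ is at most $n$. Give balanced splits to the classes with $j>b$, and let $R\ge0$ be the norm left for the first $b$ classes.

While $(e-1)^2R\ge(w_b+e)^2$, change one more of the balanced splits to $(w_j,0)$ if $e=2$, or to $(\lceil w_j/2\rceil,\lfloor w_j/2\rfloor,0)$ if $e=3$. The new norm $N$ satisfies $w_j^2\le(e-1)^2N\le w_j^2+3$. So $R$ stays non-negative, and by \eqref{crit} the process stops with $(e-1)^2R<(w_b+e)^2$. By Lemma~\ref{weights}(c), any splits of $w_1,\dots,w_b$ with total norm $R$ are then admissible.

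If $e=3$, then $R\equiv w_1^2+w_2^2\pmod3$. Write $R$ as a sum of two Loeschian numbers. Each is $0$ or $1$ modulo $3$, so in a suitable order they have the residues required by Lemma~\ref{norms}(b).

If $e=2$ and one of $w_1,w_2,w_3$ is even, then $R$ is congruent modulo $4$ to the number $o'\le3$ of odd weights among the first four. By Lagrange's theorem, applied to $R/4$ if $o'=0$, we can write $R$ as a sum of four squares of which exactly $o'$ are odd.

Finally let $e=2$ and let $w_1,w_2,w_3$ be odd. Run the process with $b=3$, keeping one active even class $E$ balanced if there is such a class. Since $w_E\le w_4\le w_3$, it stops with $R<(w_3+2)^2$, and $R\equiv3\pmod4$. If $R\equiv7\pmod 8$, then $E$ exists by the parity condition, and we give it norm $4$. What remains is $3$ modulo $8$, and so is a sum of three odd squares.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{types}}\label{s:proof}

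Assume (i)--(iv). If $d=1$, replace each $e_i=4$ for which $v/c_i\notin\{1,3\}$ by two consecutive terms $2,2$. This preserves (i)--(iv), and a design of the new type is also of the old type. We may therefore assume that $D\in\{1,3\}$ at every critical level with $e=4$.

\begin{proposition}\label{step}
Every tame, unblocked layer at a level $i\ge2$ has a tame, unblocked refinement.
\end{proposition}

If $t=0$, then $\Lambda=c$ and $T=0$. The balanced splits then give a tame refinement, which is unblocked by Lemma~\ref{blocked}(a). So assume that $t\ge1$, and hence $T\ge1$. The next five subsections prove the proposition.

\subsection{The case $e\ge5$}

By Lemma~\ref{load} we can write $T=\sum g_C$ with $0\le g_C\le w_C/2$, and we can arrange that $g_C\ge1$ for any one chosen active class. Lemma~\ref{five} supplies admissible splits. At a critical level $L\ge6$, so the chosen class receives a marked split provided that $L=c'$ or $w_C=x_C$.

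It remains to find a class with $2\le x\le\Lambda/2$ when $L<c'$. If there were none, then $\sum(x-1)(x-\Lambda/2)\ge0$. This would give $V\ge D(a-1)(\Lambda/2-a)>7D(a-1)>k$, a contradiction.

\subsection{The case $e\le4$ and $eD\le6$}

Put $D'=eD$. We have $k+D'>(D'-1)\sqrt n$. For $D'\le4$ this follows from $k+D'\ge2\sqrt{kD'}$, and for $D'=6$ from $k+6\ge n+8$. By \eqref{var}, any integer solution of \eqref{layer} at level $i-1$ therefore has all its entries strictly between $-1$ and $2k/D'+1$. So it is a tame layer, and it is unblocked by \eqref{unblocked}. We need only find splits with total norm $n$, and we use Lemma~\ref{norms}.

If $D=1$, such a split exists by (ii), (iii) or (iv); the congruences needed for $e=2,3$ follow from $k^2=n+\mu v$. If $(D,e)=(2,2)$, the product of the two entries is $\mu c/2$, which is even. Give norm $0$ to an even entry and the square $n$ to the other. If $(D,e)=(3,2)$, write $n$ as a sum of three squares, using (iii). As $n\equiv o\pmod4$, exactly $o$ of them are odd. If $(D,e)=(2,3)$, write $n$ as a sum of two Loeschian numbers. As $n\equiv o\pmod3$, exactly $o$ of them are prime to $3$.

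\subsection{The case $e=4$ and $D\ge2$}

A critical level has $eD=12$, so no refinement is blocked. Call $g$ \emph{exceptional} for a class of weight $w$ if $8g+r(4-r)$ is not a sum of three squares. Then either $r=2$ and $g\equiv3\pmod4$, or $r=0$, $g\ge14$ and $g\equiv0,8,14\pmod{16}$. In particular, the exceptional values for one class are at least $3$ and all have the same parity.

By Lemmas~\ref{norms}(c) and \ref{weights}(c), the class realises each non-exceptional $g\ge0$ with $3(8g+4)<(w+4)^2$. Together with the splits $(2,0,0,0)$ and $(3,3,0,0)$, this covers $g\le w/2$ for all $w$, $g\le w/2+1$ for $w\ge6$, and $g\le w/2+3$ for $w\ge11$.

Write $T=\sum g_C$ with $0\le g_C\le w_C/2$, by Lemma~\ref{load}. If $t=1$, the layer is small by Lemma~\ref{active}. Then \eqref{T} gives $2T\le21/4$, and no value is exceptional. So let $t\ge2$. While two values are exceptional, raise one by $1$ and lower the other by $1$.

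Suppose that one exceptional value $\alpha$ remains. Some other active class, of weight $w$ say, has a value $\beta\le w/2$. Replace $(\alpha,\beta)$ by the first of the following that applies.
\begin{itemize}
\item If $\beta=0$, use $(\alpha-1,1)$.
\item If $\beta-1$ is not exceptional, use $(\alpha+1,\beta-1)$.
\item If $\beta+1$ is not exceptional, use $(\alpha-1,\beta+1)$; here $w\ge8$.
\item Otherwise $\beta\equiv15\pmod{16}$, $r=0$ and $w\ge30$; use $(\alpha-3,\beta+3)$.
\end{itemize}
Every value is now realised.

\subsection{The case $e=3$ and $D\ge3$}

\emph{Small layers.} We use the following admissible splits.
\[
\begin{array}{c|cccccc}
w&2&3&4&5&6&7\\\hline
g=0&(1,1,0)&(1,1,1)&(2,1,1)&(2,2,1)&(2,2,2)&(3,2,2)\\
g=1&(2,0,0)&(2,1,0)&(2,2,0)&(3,1,1)&(3,2,1)&(3,3,1)\\
g=2&&&&(3,2,0)&&(4,2,1)\\
g=3&&&&&(4,1,1)&
\end{array}
\]
Put $\kappa=1$ for weights $2,3,4$ and $\kappa=2$ for weights $5,6,7$. Since $3T<W-o$, we have $T\le\sum\kappa-1$. The gap principle realises $T$, if we start from a class of weight $6$ whenever there is one.

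Suppose that the level is critical. All listed splits of $4$ and $6$ are marked. If these weights are absent, we may distribute $T$ freely subject to $g\le\kappa$. If there is a weight $2$ or $3$, give it excess $1$. If all active weights are $5$ or $7$, then some split is marked unless all have excess $1$, and this can be avoided when $t\ge2$. When $t=1$ and the excess is $1$, the refinement is unblocked by the inequality in Lemma~\ref{blocked}(a).

\emph{Large layers with $a\ge18$.} At a critical level, give one active class a marked split as in Lemma~\ref{mark}. Apply Lemma~\ref{long} to the remaining $m\ge D-1$ classes. If $D=3$, the left side of \eqref{crit2} is less than $(2\sqrt3+\sqrt2)^2a<24a<(a+3)^2$. If $D\ge4$, it is less than $9aD\le(a+3)^2+(D-3)a^2$.

\emph{Large layers with $a<18$.} Here $6\le L\le15$, so all weights are at most $22$. Let $M=\sum(w-1)$, summed over the active classes. We first show that $T\le M/2$.

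Let $\epsilon$ be $0$ if $3\mid w$, and $1$ otherwise. Then $w-\epsilon\le\frac32\max(0,w-1)$, which settles the case $\Lambda=c$. If $\Lambda<c$ and $a<9/2$, then $\Lambda\ge21$ and $x\le12$. So $w=x$ unless $(x,w)=(11,10)$ or $(12,9)$. In all cases $x-\epsilon\le\frac32\max(0,w-1)$, and the bound follows from $3T<k-o$. If $\Lambda<c$ and $a\ge9/2$, then Lemma~\ref{weights}(a) gives $M\ge W-D>8k/9-2k/9>2T$.

By Lemma~\ref{norms}(b), the excesses up to $21$ of the splits of $w$ are
\[
0,1,3,4,7,9,12,13,16,19,21\quad\text{if }3\mid w,
\]
\[
0,1,2,4,5,6,8,9,10,12,14,16,17,20,21\quad\text{otherwise.}
\]
An active class realises the members of its list up to and including the first that is at least $w-1$. For $w\le7$ this is checked directly; the last splits needed are $(2,0,0)$, $(3,0,0)$, $(4,0,0)$, $(4,1,0)$, $(5,1,0)$ and $(5,2,0)$. For $w\ge8$ the norms involved are at most $3w+4<(w+3)^2/4$, so Lemma~\ref{weights}(c) applies.

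Next, two active classes with weights $w\le w'$ realise every integer from $0$ to $\max(2,w-1)$. Indeed each realises $0$ and $1$. A total excess of at most $w-1$ corresponds to a norm of at most $3w-1<(w+3)^2/4$, which can be shared between them as in Lemma~\ref{long}.

List the numbers $w-1$ for the active classes as $m_1\le\dots\le m_t$. If $D=3$ or the level is not critical, then no refinement is blocked, by \eqref{unblocked}. Start the gap principle from the first two classes. We realise everything up to $M-m_2$, which is at least $M/2$ because $t\ge3$. Otherwise $t\ge4$ by Lemma~\ref{active}. Give the first class a marked split as in Lemma~\ref{mark}, and start from the next two. The classes after the first realise everything up to $M-m_1-m_3\ge M/2$. This completes the case.

\subsection{The case $e=2$ and $D\ge4$}

Since the layer is unblocked, $T$ satisfies the parity condition. Let $u$ be the number of weights that are at least $4$.

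\emph{Small layers.} From $4T<W-o$ we get
\begin{equation}\label{half}
2T<\sum\lfloor w/2\rfloor\le t+2u .
\end{equation}
If $T>t$, this gives $t\ge3$, $u\ge2$ and $T<3t/2$. Hence $T\le\min(t+3(u-1),4t-6)$ and $(t,T)\ne(3,5)$. So Lemma~\ref{short} always realises $T$, even if one class of weight at least $4$ is restricted to $j\le1$.

Suppose that the level is critical. A class of weight $5$ or $7$ restricted to $j\le1$ has a marked split. If all active weights are $4$, then $T<t$, and using $j\le1$ we obtain a split $(2,2)$.

In the remaining case, fix the split $(2,1)$ on a class of weight $3$ if there is one. Otherwise fix $(2,0)$ or $(4,2)$ on a class of weight $2$ or $6$. The other $m=t-1$ active classes must realise some $T'\ge0$. By \eqref{half}, $2T'$ is at most the sum of their values $\lfloor w/2\rfloor$, and the parity condition still holds. Thus Lemma~\ref{short} applies unless $m=2$ and $T'=3$. In that case the active weights are $3,6,6$ with $T=3$, or $6,6,6$. For the first, use $(3,0),(4,2),(3,3)$. For the second, the last identity in \eqref{var} shows that $c-1$ divides $\sum w(w-1)=90$. This is impossible, since $c\equiv4\pmod8$ and $c\ge12$.

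\emph{Large layers with $D=4$.} Here $t=4$. Suppose that $n\le25$, so $T\le6$. A class with $\min(x,c-x)\ge8$ has weight at least $4$: if $\Lambda<c$, then $\Lambda-x>(2a+6)-(a+15/4)>4$. So $u\ge1$, and Lemma~\ref{short} realises $T$. The refinement is unblocked by Lemma~\ref{blocked}(c).

Suppose that $n\ge26$. Every weight satisfies
\[
w+2\ge a+2-\tfrac34\sqrt n\ge(n+10-3\sqrt n)/4>\sqrt n .
\]
So Lemma~\ref{long} gives a refinement, and every split of norm at most $n$ is admissible. If the refinement is blocked, then by Lemma~\ref{blocked}(c) all its entries are odd, and the four norms are $4j_1^2,\dots,4j_4^2$ with $\sum j_l^2=n/4$ odd. Interchange two of the $j_l$ that have opposite parity. The new refinement has an even entry, so it is unblocked.

\emph{Large layers with $D\ge5$.} By \eqref{unblocked} we need a marked split only if the level is critical and $D\ge7$. In that case give one active class, of odd weight if possible, a marked split as in Lemma~\ref{mark}, and set it aside. The parity condition persists for the remaining classes. In all cases at least four active classes remain, by Lemma~\ref{active}.

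If $a\ge8$, we apply Lemma~\ref{long}. The left side of \eqref{crit2} is less than $4aD$. This is at most $(a+2)^2+(D-4)a^2$ for $D\ge5$, and at most $(a+2)^2+(D-5)a^2$ for $D\ge7$.

Now let $a<8$. By Lemma~\ref{short} it suffices to prove that
\begin{equation}\label{two}
T\le4t-10\qquad\text{and}\qquad T\le t+3u-4 .
\end{equation}
The first inequality follows from $n<16t-36$, which we verify. If $D=5$, then $t=5$ and $n<40$. Let $D\ge6$. If $a\le4$, Lemma~\ref{active} gives $16t-36>8k/3-36>k$. If $4\le a<8$, then by Lemma~\ref{active}(a) and $n\le aD-2$ it is enough that
\[
16a(D-1)/(a-1)^2\le(16-a)D-34 .
\]
This holds at $a=4$ and at $a=8$, and the left side is convex in $a$.

For the second inequality, define $\varphi=0,1,4,5$ for a class of weight $0,1,2,3$ respectively, and $\varphi=16$ for larger weights. Then $\sum\varphi\le4t+12u+o$. Since $4T+o=n\le k-2$, it is enough to prove that $\sum\varphi>k+10$.

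If $a<4$, then $k\ge24$, $x\le11$ and $\Lambda\ge14$. Checking $x=0,\dots,11$ gives $\varphi\ge x+(x-1)(8-x)/5$. Hence
\[
\sum\varphi-k\ge\frac{D(a-1)(8-a)-V}5>\frac{D(8a-a^2-8)+a}5\ge\frac{2k+2}5\ge10 .
\]
If $4\le a<8$, then $\Lambda\ge16$, and so $\varphi\ge16-(x-8)^2/2$. Hence
\[
\sum\varphi-k>D\Big(16-\frac{(a-8)^2}2-\frac{3a}2\Big)+\frac a2\ge2D+2>10 .
\]
This proves \eqref{two}, and completes the proof of Proposition~\ref{step}. \qed

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
Necessity was shown in Section~\ref{s:layers}. For sufficiency, the layer $(k)$ at level $s$ is tame and unblocked. Proposition~\ref{step} refines it repeatedly, down to a layer $(x_C)$ at level $1$. Let $B$ consist of $x_C$ points from each $C\in\C_1$. The intersection sizes of $B$ form a layer at every level, so $(\PP,B^H)$ is a $2$-design of the required type.
\end{proof}

\begin{proof}[Proof of Corollary \ref{types}]
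Only (i) is relevant. If $d\ge3$, take $k=2(v-1)/d$. If $d\le2$, then (i) says that $v-1$ divides $k(k-1)$, because $v-1$ is odd when $d=1$. By the Chinese remainder theorem, this has a solution with $2\le k\le v-2$ exactly when $v-1$ is not a prime power.
\end{proof}

\section{Uniform case}\label{s:uniform}

\begin{proof}[Proof of Corollary \ref{uniform}]
Since $d=e-1$, part (a) follows from Theorem~\ref{main} and Corollary~\ref{types}.

For (b), we may assume that $k\le v/2$. The conditions of Theorem~\ref{main} are that $\mu$ is even and $n=u^2$ for a positive integer $u$. Suppose that they hold. Then $(k-u)(k+u)=\mu v$, with $0<k-u<k+u<v$. If $k$ were odd, one factor would be twice an odd number and the other would be divisible by $v$, which is impossible. So $k$ has $2$-adic valuation $j\ge1$, and the formulae for $\mu$ and $n$ show that $\mu$ and $u$ also have valuation $j$. One of $k\pm u$ has valuation $j+1$, so the other has valuation $s-1$. Hence $k+u=v/2$ and $k-u=2\mu$, which gives $n=k-\mu=v/4$. Thus $s$ is even and $k=2^{s-1}-2^{s/2-1}$, and $k\ge2$ forces $s\ge4$.

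Conversely, for these values $\mu=2^{s-2}-2^{s/2-1}$ is even and $n=2^{s-2}$ is a square.
\end{proof}

\begin{example}
For any type we have $d\le v^{1/s}-1$, so (i) gives $\binom k2\ge(v-1)/(v^{1/s}-1)$. Equality holds exactly when the chain is uniform and $\binom k2=1+e+\dots+e^{s-1}$. For $s=3$ this is the Pell equation $(2k-1)^2-2(2e+1)^2=7$. It has infinitely many solutions, among them $(e,k)=(4,7),(9,14),(26,38)$. Designs for the first two appear in \cite[Section 5]{ADP1}. By Corollary~\ref{uniform}(a), every larger solution also gives a design, so for $s=3$ the bound is attained infinitely often.
\end{example}

\end{document}
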